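\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\Lm{\Lambda}
\def\ii{\mathbf{i}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\ZZ{\mathbb{Z}}
\def\Sy{\mathfrak{S}}

\begin{document}
\title{An algorithm for Berenstein--Kazhdan decoration functions
and trails for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple algebraic group and $\ii$ a reduced
word of $w_0$. The monomials of the minors
$\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}$ give the inequalities of
the string cone. Kanakubo, Koshevoy and Nakashima generate them as the
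vertices of a decoration graph, under hypotheses on $V(\Lm_i)$ which exclude
some $i$ in each of the types ${\rm E}_6,{\rm E}_7,{\rm E}_8,{\rm F}_4$.
We construct the decoration graph by a single rule for every $G$, $\ii$ and
$i$. The rule also produces the coefficients, uses $O(l(w_0)^2)$ operations
per monomial, and extends to symmetrizable Kac--Moody algebras. We then
prove, in all types, the conjecture of the same authors that for adapted
words their minuscule algorithm remains valid and its output lies in a
monomial realization of a fundamental crystal. The proofs use simple
modules over quiver Hecke algebras.
\end{abstract}

\section{Introduction}

The geometric crystals of Berenstein and Kazhdan \cite{BK} are varieties
from which Kashiwara's crystals are recovered by tropicalization. Let $G$
be a simply connected simple complex algebraic group with Lie algebra
$\mathfrak g$. The cell $B^-_{w_0}=B^-\cap U\overline{w_0}U$ is a geometric
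crystal, and each reduced word $\ii=(i_1,\dots,i_N)$ of the longest element
$w_0$ gives a chart $\theta^-_{\ii}:(\mathbb C^\times)^N\to B^-_{w_0}$.
Consider the half decoration
$\Phi^h_{BK}=\sum_{i\in I}\Delta_{w_0\Lm_i,s_i\Lm_i}$. By \cite{KN}, the set
\begin{equation}\label{cone}
\{z\in\ZZ^N\mid{\rm Trop}(\Phi^h_{BK}\circ\theta^-_{\ii})(z)\ge0\}
\end{equation}
realizes the crystal $B(\infty)$ of the Langlands dual of $\mathfrak g$.
It consists of the integer points of a string cone \cite{Lit,BZ}, and each
monomial $\prod t_l^{d_l}$ of $\Phi^h_{BK}\circ\theta^-_{\ii}$ contributes
the inequality $\sum d_lz_l\ge0$. The monomials are indexed by the
$\ii$-trails of \cite{BZ}. Trails are defined by a non-vanishing condition
in a fundamental representation, and the problem is to list them without
computing in that representation.

In type ${\rm A}$ this was done by Gleizer and Postnikov \cite{GP}.
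Kanakubo, Koshevoy and Nakashima \cite[Theorem 5.1]{KKN1} treated all
minuscule $V(\Lm_i)$. They start from one variable $t_k$ and multiply
repeatedly by inverses of explicit monomials $A_j$, which produces the
\emph{decoration graph}. In \cite{KKN2} they extended this to type
${\rm G}_2$ and to all $V(\Lm_i)$ whose weights take values in
$\{0,\pm1,\pm2\}$ on the simple coroots. In the numbering of \cite{Kac},
this leaves the twelve cases
\[
{\rm E}_6:\ i=3,\qquad {\rm E}_7:\ i=2,3,4,\qquad
{\rm E}_8:\ i=2,3,4,5,6,8,\qquad {\rm F}_4:\ i=2,3.
\]
Moreover, the main theorem of \cite{KKN2} gives the monomials without their
coefficients. Joseph \cite{J} describes trails in Kac--Moody type, assuming
that there are no ``false trails''. One can also compute by cluster methods
\cite{GKS,KS,LP}, which pass through other seeds or auxiliary polytopes.

In this paper we first remove all hypotheses on $\mathfrak g$ and $i$, and
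determine the coefficients as well (Theorem \ref{thm1}). The algorithm
rests on two facts. The coefficient $C(M)$ of a monomial
$M=\prod t_s^{d_s}\ne t_k$ of the minor, with last variable $t_l$, satisfies
\[
-d_l\,C(M)=\sum_{s<l,\ i_s=i_l}(d_s+1)\,C(MA_sA_{s^+}\cdots A_{l^-}),
\]
and $M$ equals $M'A_j^{-1}$ for another monomial $M'$ of the minor. For
instance, in type ${\rm B}_2$ with $\ii=(1,2,1,2)$ and $i=1$, the terms
appear in the order
\[
t_1\longrightarrow\frac{t_2^2}{t_3}\longrightarrow
2\,\frac{t_2}{t_4}\longrightarrow\frac{t_3}{t_4^2}.
\]
Only terms of the answer are stored, and each costs $O(N^2)$ operations.
The same procedure lists the trails from a dominant weight to any of its
Weyl conjugates, for any word and any symmetrizable Kac--Moody algebra
(Theorem \ref{thm2}). The graph always has exactly one source and one sink.

Next we prove both parts of the conjecture in \cite[Remark 6.3]{KKN1}
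(Theorem \ref{thm3}): if $\ii$ is adapted, the minuscule algorithm is
correct for every $\mathfrak g$ and $i$, and the monomials lie in a monomial
realization of $B(\Lm_{i_k})$. Earlier results in this direction concern
classical types \cite{KaN} and bipartite words (a theorem of Joseph; see
\cite[Section 1]{KKN1}). The main step is an exact formula for the degree
of the $q$-analogue of $C(M)$.

Finally, for adapted words, we deduce that the trails are all the lattice
points of a polytope and that the facets of the string cone come from the
monomials with coefficient $1$ (Corollary \ref{facets}). Koshevoy and
Schumann \cite{KS} conjectured the latter for all reduced words in simply
laced types. Both statements are counterparts of conjectures of Fei
\cite{Fei} on $F$-polynomials, to which Li and Pan \cite{LP} state an
affirmative answer. The corollary therefore overlaps with \cite{LP}; its
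proof is independent of that work.

Sections 2 and 3 collect what we need about trails, quiver Hecke algebras
and monomial realizations. Section 4 establishes the recursion. Section 5
contains the main theorem, an example of type ${\rm F}_4$ and the proof.
Adapted words are treated in Section 6.

\section{Trails and generalized minors}

\subsection{Notation}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with index set $I$,
linearly independent simple roots $\alpha_j$, simple coroots $h_j$,
fundamental weights $\Lm_j$ and Weyl group $W$. Whenever $G$ or $w_0$ is
mentioned, $\mathfrak g$ is finite dimensional and simple. Put
$a_{j,j'}=\alpha_{j'}(h_j)$, and fix positive integers $r_j$ such that
$(\alpha_j,\alpha_{j'})=r_ja_{j,j'}$ is symmetric. Let $q_j=q^{r_j}$ and
$[a]_j=(q_j^a-q_j^{-a})/(q_j-q_j^{-1})$. The divided powers
$E_j^{(a)},F_j^{(a)}\in U_q(\mathfrak g)$ are $0$ for $a<0$.

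For a dominant integral weight $\lambda$, let $V_q(\lambda)$ be the
irreducible highest weight module. Its extremal vectors $\xi_\gamma$
($\gamma\in W\lambda$) are normalized by
\begin{equation}\label{extremal}
\xi_{s_j\gamma}=F_j^{(a)}\xi_\gamma,\quad
\xi_\gamma=E_j^{(a)}\xi_{s_j\gamma}\qquad\text{if }a=\gamma(h_j)\ge0.
\end{equation}
In this situation $\gamma+\alpha_j$ and $s_j\gamma-\alpha_j$ are not weights.

Let $\ii=(i_1,\dots,i_N)$ be a word in $I$. We write $s^+$ and $s^-$ for the
next and the previous position carrying the letter $i_s$, with $s^+=N+1$ or
$s^-=0$ if there is none. Put
\[
A_s=t_st_{s^+}\prod_{s<l<s^+}t_l^{a_{i_l,i_s}},\qquad
A_{[s,l)}=A_sA_{s^+}\cdots A_{l^-}\quad(s<l,\ i_s=i_l).
\]
The symbol $A_s$ is used only when $s^+\le N$. The $A_s$ are
multiplicatively independent.

\subsection{$\ii$-trails and their coefficients}

A \emph{datum} is a triple $(\ii,\lambda,\mu)$ consisting of a word, a
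dominant integral weight and $\mu\in W\lambda$. For $c\in\ZZ^N$ define
\[
\gamma_l=\mu+\sum_{s>l}c_s\alpha_{i_s},\qquad
d_l=c_l+\gamma_l(h_{i_l}),\qquad M(c)=t_1^{d_1}\cdots t_N^{d_N}.
\]
The map $c\mapsto d$ is unitriangular, so $c\mapsto M(c)$ is a bijection
onto the set of Laurent monomials. When a monomial $M$ is under discussion,
$c_l,\gamma_l,d_l$ refer to $M$. If $\epsilon_1,\dots,\epsilon_N$ is the
standard basis of $\ZZ^N$, the definitions give
\begin{gather}
M(c+\epsilon_s-\epsilon_{s^+})=M(c)A_s^{-1},\label{move}\\
d_s-d_{s^+}=c_s+c_{s^+}+\sum_{s<l<s^+}a_{i_s,i_l}c_l.\label{diff}
\end{gather}
For $M=M(c)$, let $C_q(M)\in\ZZ[q^{\pm1}]$ be the coefficient of
$\xi_\lambda$ in $E_{i_1}^{(c_1)}\cdots E_{i_N}^{(c_N)}\xi_\mu$. It vanishes
unless all $c_l\ge0$, all $\gamma_l$ are weights of $V_q(\lambda)$ and
$\gamma_0=\lambda$. It is invariant under $q\mapsto q^{-1}$, because the bar
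involution fixes the divided powers and the $\xi_\gamma$. Put
\[
C(M)=C_q(M)|_{q=1},\qquad \MM=\{M\mid C(M)\ne0\}.
\]
The set $\MM$ is finite. We have $M\in\MM$ exactly when
$(\gamma_0,\dots,\gamma_N)$ is an \emph{$\ii$-trail} from $\lambda$ to $\mu$
in the sense of \cite{BZ}.

\subsection{Generalized minors}

Put $x_{-j}(t)=\exp(tf_j)t^{-h_j}\in G$ and
$\theta^-_{\ii}(t_1,\dots,t_N)=x_{-i_1}(t_1)\cdots x_{-i_N}(t_N)$. The minor
$\Delta_{w_0\Lm_i,w\Lm_i}(x)$ is the coefficient of $\xi_{w_0\Lm_i}$ in
$x\,\xi_{w\Lm_i}\in V(\Lm_i)$. We have (cf.\ \cite{BZ})
\begin{equation}\label{minor}
\Delta_{w_0\Lm_i,w\Lm_i}\circ\theta^-_{\ii}=\sum_{M\in\MM}C(M)M
\qquad\text{for the datum }(\ii,-w_0\Lm_i,-w\Lm_i).
\end{equation}
Indeed, the twist by $e_j\leftrightarrow f_j$, $h\mapsto-h$ turns $V(\Lm_i)$
into $V(-w_0\Lm_i)$ and preserves (\ref{extremal}). After the twist,
$x_{-j}(t)$ acts on vectors of weight $\gamma$ as
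$\sum_at^{a+\gamma(h_j)}e_j^{(a)}$. When $\ii$ is a reduced word of $w_0$,
we call $(\ii,-w_0\Lm_i,-s_i\Lm_i)$ a \emph{BK datum}.

\section{Quiver Hecke algebras and monomial realizations}

\subsection{Quiver Hecke algebras}

Fix a datum, and let $m$ be the height of $\lambda-\mu$. Let $R$ be the
quiver Hecke algebra over $\mathbb Q$ of weight $\lambda-\mu$ \cite{KL,R}.
It is generated by orthogonal idempotents $e(\nu)$, for $\nu\in I^m$ with
$\sum\alpha_{\nu_a}=\lambda-\mu$, by the ring
$\PP=\mathbb Q[x_1,\dots,x_m]$, which commutes with them, and by
$\tau_1,\dots,\tau_{m-1}$. The grading is
$\deg x_ae(\nu)=2r_{\nu_a}$ and
$\deg\tau_ae(\nu)=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$.
Let $\sigma_a=(a,a+1)\in\Sy_m$. A reduced expression of $w\in\Sy_m$ defines
a product $\tau_w$ of the $\tau_a$.

Suppose $c\in\ZZ_{\ge0}^N$ and $\gamma_0=\lambda$. Cut $\{1,\dots,m\}$ into
consecutive \emph{blocks} of sizes $c_1,\dots,c_N$, and let $b_c(a)$ be the
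number of the block containing $a$. Let $\Sy_c\subset\Sy_m$ be the subgroup
preserving each block, and let $\nu(c)$ be the word with
$\nu(c)_a=i_{b_c(a)}$. We use the following facts from \cite{KL,R}.
\begin{itemize}
\item[(H1)] $\tau_we(\nu)=e(w\nu)\tau_w$. For any choice of reduced
expressions, $Re(\nu)=\bigoplus_w\tau_w\PP e(\nu)$.
\item[(H2)] For $f\in\PP$ we have
$\tau_afe(\nu)=((\sigma_af)\tau_a+\delta_{\nu_a,\nu_{a+1}}\partial_af)e(\nu)$,
where $\partial_a$ is the divided difference. Further,
$\tau_a\tau_{a'}=\tau_{a'}\tau_a$ for $|a-a'|>1$, and
$\tau_a\tau_{a+1}\tau_ae(\nu)=\tau_{a+1}\tau_a\tau_{a+1}e(\nu)$ unless
$\nu_a=\nu_{a+2}\ne\nu_{a+1}$.
\item[(H3)] On $e(\nu(c))$, the ring $\PP$ and the $\tau_a$ with
$\sigma_a\in\Sy_c$ generate a tensor product $H_c$ of nil Hecke algebras,
with centre $\PP^{\Sy_c}$. Let $T_c=\tau_w$ for the longest $w\in\Sy_c$.
Then $\tau_aT_c=T_c\tau_a=0$ in $H_c$ for $\sigma_a\in\Sy_c$, so
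$T_cH_c=T_c\PP$. For every graded $H_c$-module $X$, multiplication gives
$\PP\otimes_{\PP^{\Sy_c}}T_cX\cong X$.
\end{itemize}
The next statement is the categorification theorem of Kang and Kashiwara at
an extremal weight. The module in it is known as a determinantial module.

\begin{thm}[{\cite[Theorem 6.2]{KK}}; see also {\cite[Section 4]{KKOP}}]
There is a finite dimensional simple graded $R$-module $L$ such that
$E_{\nu_1}\cdots E_{\nu_m}\xi_\mu=(\dim_qe(\nu)L)\,\xi_\lambda$ for all $\nu$.
\end{thm}

Put $L(c)=e(\nu(c))L$ and $\rho(c)=\sum_lr_{i_l}\binom{c_l}2$. The ring
$\PP$ is free over $\PP^{\Sy_c}$ of graded rank
$q^{\rho(c)}\prod_l[c_l]_{i_l}!$, so (H3) gives
\begin{equation}\label{dim}
C_q(M(c))=q^{\rho(c)}\dim_qT_cL(c).
\end{equation}
Hence $C_q(M)$ has non-negative coefficients, and the conditions
$M(c)\in\MM$, $C_q(M(c))\ne0$ and $L(c)\ne0$ are equivalent.

\subsection{Monomial realizations}\label{mono}

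Choose integers $p_{j',j}$ with $p_{j',j}+p_{j,j'}=1$ whenever $a_{j',j}<0$.
In variables $Y_{a,j}$ ($a\in\ZZ$, $j\in I$), define the multiplicatively
independent monomials
\[
\mathsf A_{a,j}=Y_{a,j}Y_{a+1,j}\prod_{j':\,a_{j',j}<0}Y_{a+p_{j',j},j'}^{a_{j',j}}.
\]
By \cite{K,Nj}, the monomial $Y_{a_0,j_0}$ generates a copy of the crystal
$B(\Lm_{j_0})$ under the following operators. For
$Y=\prod Y_{a,j}^{\zeta_{a,j}}$, put
$\varphi_j(Y)=\max_a\sum_{a'\le a}\zeta_{a',j}$ and
$\varepsilon_j(Y)=\varphi_j(Y)-\sum_a\zeta_{a,j}$. If $\varphi_j(Y)>0$, then
$\tilde f_jY=Y\mathsf A_{a,j}^{-1}$, where $a$ is the first index attaining
the maximum; thus $\zeta_{a,j}>0\ge\zeta_{a+1,j}$. If $\varepsilon_j(Y)>0$,
then $\tilde e_jY=Y\mathsf A_{a,j}$, where $a$ is the last such index; thus
$\zeta_{a,j}\ge0>\zeta_{a+1,j}$, and $\tilde f_j\tilde e_jY=Y$. Otherwise
the operators give $0$.

\section{Properties of $\Delta_{w_0\Lm_i,s_i\Lm_i}$}

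We begin with an arbitrary datum. Define $c^0$, with weights $\gamma^0_l$
and exponents $d^0_l$, by
\[
c^0_l=\max(0,-\gamma^0_l(h_{i_l}))\qquad(l=N,N-1,\dots,1).
\]
Then $\gamma^0_l\in W\lambda$ and $d^0_l=\max(0,\gamma^0_l(h_{i_l}))$. We
call $M^0=M(c^0)$ the \emph{top monomial}.

The following recursion comes from the usual commutator calculation in a
highest weight module. Looking at the last variable is an idea taken from
the right-negative monomials of Frenkel and Mukhin \cite{FM}.

\begin{prop}\label{rec}
Let $M\ne M^0$ be a Laurent monomial, let $l$ be the largest index with
$d_l\ne d^0_l$, and put $j=i_l$. Then $C_q(M)=0$ unless $d_l<0=d^0_l$. If
$d_l<0=d^0_l$, then
\begin{equation}\label{qrec}
[-d_l]_j\,C_q(M)=\sum_{s<l,\ i_s=j}[d_s+1]_j\,C_q(MA_{[s,l)}).
\end{equation}
\end{prop}

\begin{proof}
We have $c_s=c^0_s$ for $s>l$ and $c_l-c^0_l=d_l-d^0_l$. By (\ref{extremal}),
\begin{equation}\label{tail}
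E_{i_{l+1}}^{(c^0_{l+1})}\cdots E_{i_N}^{(c^0_N)}\xi_\mu=\xi_{\gamma^0_l}.
\end{equation}
So $C_q(M)\ne0$ forces $0\le c_l<c^0_l$. Then $c^0_l>0$, whence $d^0_l=0$
and $d_l<0$.

Now let $d_l<0=d^0_l$. Then $F_j\xi_{\gamma_l}=0$. For a vector $\xi$ of
weight $\gamma$ and any $a\in\ZZ$,
\[
F_jE_j^{(a)}\xi=E_j^{(a)}F_j\xi-[\gamma(h_j)+a-1]_jE_j^{(a-1)}\xi.
\]
Since $\lambda$ is the highest weight, $\xi_\lambda$ has coefficient $0$ in
\[
F_jE_{i_1}^{(c_1)}\cdots E_{i_{l-1}}^{(c_{l-1})}E_j^{(c_l+1)}\xi_{\gamma_l}.
\]
Move $F_j$ to the right. Position $l$ contributes $-[d_l]_jC_q(M)$. At a
position $s<l$ with $i_s=j$, the divided power acts on a vector of weight
$\gamma_s+\alpha_j$, so the contribution is
$-[d_s+1]_jC_q(M(c-\epsilon_s+\epsilon_l))$. By (\ref{move}), this gives
(\ref{qrec}).
\end{proof}

\begin{cor}\label{depth}
Suppose $\MM\ne\emptyset$. Then $C_q(M^0)=1$, and every $M\in\MM$ has the
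form $M^0\prod_sA_s^{-v_s}$ with integers $v_s\ge0$. If $M^0$ does not
involve $t_1,\dots,t_{k-1}$, then $v_s=0$ for $s<k$. In particular,
$\MM=\{1\}$ if $M^0=1$.
\end{cor}

\begin{proof}
If $M\in\MM\setminus\{M^0\}$, some term on the right of (\ref{qrec}) is
non-zero. So $M=M'A_{[s,l)}^{-1}$, where $M'\in\MM$ involves $t_s$. The
number $\sum_llc_l$ is larger for $M'$ than for $M$. As $\MM$ is finite,
iteration ends at $M^0$. Hence $M^0\in\MM$, and $C_q(M^0)=1$ by
(\ref{tail}) with $l=0$. The other claims follow by induction along this
chain, starting from $M^0$.
\end{proof}

The \emph{depth} of $M^0\prod A_s^{-v_s}$ ($v_s\in\ZZ$) is $\sum v_s$.

\begin{lem}\label{wts}
Let $M\in\MM$.
\begin{enumerate}
\item[(1)] Both $\gamma_{l-1}-d_l\alpha_{i_l}$ and
$\gamma_l-d_l\alpha_{i_l}$ are weights of $V_q(\lambda)$.
\item[(2)] If $l^-=0$, then $d_l\ge0$.
\item[(3)] If $\gamma_s\in W\lambda$ and $\gamma_s(h_{i_s})\le0$, then
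$MA_s^{-1}\notin\MM$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements in (1) are $s_{i_l}\gamma_l$ and $s_{i_l}\gamma_{l-1}$. If
$l^-=0$, then $d_l$ is the coefficient of $\alpha_{i_l}$ in
$\lambda-(\gamma_{l-1}-d_l\alpha_{i_l})$, which proves (2). In (3), the
$s$-th weight attached to $MA_s^{-1}$ is $\gamma_s-\alpha_{i_s}$, and this
is not a weight of $V_q(\lambda)$.
\end{proof}

Now take a BK datum. The roots
$\beta_l=s_{i_N}\cdots s_{i_{l+1}}\alpha_{i_l}$ run once through the
positive roots. Define $k$ by $\beta_k=\alpha_i$, let $J$ be the last
position of the letter $i$, and put
$M_{\rm low}=t_J\prod_{l>J}t_l^{a_{i_l,i}}$. That $t_k$ and $M_{\rm low}$
occur in the minor is known from \cite{KKN1} and \cite{KN}. We need a little
more.

\begin{prop}\label{bk}
For a BK datum the following hold.
\begin{enumerate}
\item[(1)] $M^0=t_k$.
\item[(2)] $\sum_ld_l\beta_l=\alpha_i$ for all $M\in\MM$.
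\item[(3)] $M_{\rm low}\in\MM$, and $M_{\rm low}A_s^{-1}\notin\MM$ for all $s$.
\item[(4)] If $M\in\MM$ has $d_l>0$ for some $l$ with $l^+=N+1$, then
$M=M_{\rm low}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $l>k$ the coroot $s_i\beta_l^\vee$ is positive. Descending induction
therefore gives $\gamma^0_l=-s_{i_{l+1}}\cdots s_{i_N}s_i\Lm_i$ for $l\ge k$.
The value $\gamma^0_l(h_{i_l})=-\Lm_i(s_i\beta_l^\vee)$ is $\le0$ for $l>k$
and is $1$ for $l=k$. Next,
$\gamma^0_{k-1}=\gamma^0_k=-s_{i_k}\cdots s_{i_N}\Lm_i$. For $l<k$ we get
$\gamma^0_l=-s_{i_{l+1}}\cdots s_{i_N}\Lm_i$ and
$\gamma^0_l(h_{i_l})=-\Lm_i(\beta_l^\vee)\le0$.

(2) Apply $s_{i_N}\cdots s_{i_{l+1}}$ to
$d_l\alpha_{i_l}=\gamma_l-s_{i_l}\gamma_{l-1}$ and add over $l$. The sum
telescopes to $\mu-w_0\lambda=\alpha_i$.

(3) We have $s_{i_{J-1}}\cdots s_{i_1}\lambda=-s_{i_J}\cdots s_{i_N}\Lm_i=\mu$.
Take $\gamma_l=s_{i_l}\cdots s_{i_1}\lambda$ for $l<J$ and $\gamma_l=\mu$
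for $l\ge J$. By (\ref{extremal}) this is a trail, and its monomial is
$M_{\rm low}$. For $s<J$, Lemma \ref{wts}(3) applies. For $s\ge J$, the
vector $c+\epsilon_s-\epsilon_{s^+}$ has a negative entry.

(4) By Lemma \ref{wts}(1),
$-\Lm_i+\alpha_i-d_l\alpha_{i_l}+\sum_{s>l}c_s\alpha_{i_s}$ is a weight.
Every weight is obtained from the lowest weight $-\Lm_i$ by adding simple
roots, and if any are added, $\alpha_i$ is among them. Hence $l=J$, $d_J=1$
and $c_s=0$ for $s>J$, and then $c_J=0$. Thus $(c_1,\dots,c_{J-1})$ gives a
trail for $((i_1,\dots,i_{J-1}),\lambda,\mu)$. The weights in (3) show that
this datum has top monomial $1$. By Corollary \ref{depth} it has only one
trail.
\end{proof}

\section{$\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}$ for arbitrary
representations $V(\Lm_i)$}

\subsection{Main theorem}

\begin{thm}\label{thm1}
Let $G$ be of any type, let $\ii$ be any reduced word of $w_0$, and let
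$i\in I$. Define $k$ by $s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}=\alpha_i$.
Construct directed graphs $DG_0\subset DG_1\subset\cdots$, whose vertices are
monomials $M$ with labels $\Gamma(M)$, as follows.
\begin{enumerate}
\item[(1)] $DG_0$ is the single vertex $t_k$, with $\Gamma(t_k)=1$.
\item[(2)] For each vertex $M'$ that is new in $DG_\delta$ and each $j\ge k$
with $j^+\le N$, write $M=M'A_j^{-1}=\prod t_s^{d_s}$. Let $l$ be the
largest index with $d_l\ne0$, and compute
\begin{equation}\label{alg}
\Gamma(M)=\frac1{-d_l}\sum_{s<l,\ i_s=i_l}(d_s+1)\,\Gamma(MA_{[s,l)}).
\end{equation}
On the right, $\Gamma$ is $0$ on monomials that are not vertices of
$DG_\delta$. If $\Gamma(M)\ne0$, add the vertex $M$ and the arrow $M'\to M$.
Call the resulting graph $DG_{\delta+1}$.
\item[(3)] Stop when nothing is added, and call the last graph $DG$.
\end{enumerate}
The algorithm stops, all labels are positive integers, and
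\[
\Delta_{w_0\Lm_i,s_i\Lm_i}\circ\theta^-_{\ii}(t_1,\dots,t_N)
=\sum_{M\in DG}\Gamma(M)\,M.
\]
If the minor has $K$ monomials, the algorithm uses $O(N^2K)$ multiplications
of monomials, table look-ups and arithmetic operations on integers.
\end{thm}

We prove it together with a more general statement.

\begin{thm}\label{thm2}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra, and take any datum
with $\MM\ne\emptyset$. Start the algorithm from $M^0$, allow all $j$ with
$j^+\le N$, let $l$ be the largest index with $d_l\ne d^0_l$, and discard
$M$ if $d^0_l\ne0$. Then $DG$ has vertex set $\MM$, and $\Gamma(M)=C(M)$.

In both theorems, replacing $-d_l$ and $d_s+1$ in (\ref{alg}) by
$[-d_l]_{i_l}$ and $[d_s+1]_{i_l}$ gives the same graph with labels $C_q(M)$.
\end{thm}

\begin{ex}
Let $\mathfrak g$ be of type ${\rm F}_4$, with $a_{3,2}=-2$, and let $i=3$.
This case is not covered by \cite{KKN1,KKN2}. Take any reduced word of $w_0$
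ending in
\[
(3,2,3,4,3,2,3,1,2,1,4,3,2),
\]
and renumber these thirteen positions as $1,\dots,13$. Then $k=1$, and
$A_1,\dots,A_9$ are
\[
\frac{t_1t_3}{t_2},\ \ \frac{t_2t_6}{t_3^2t_5^2},\ \ \frac{t_3t_5}{t_4},\ \
\frac{t_4t_{11}}{t_5t_7},\ \ \frac{t_5t_7}{t_6},\ \ \frac{t_6t_9}{t_7^2t_8},\ \
\frac{t_7t_{12}}{t_9t_{11}},\ \ \frac{t_8t_{10}}{t_9},\ \
\frac{t_9t_{13}}{t_{10}t_{12}^2}.
\]
The graph begins with $t_1\to t_2/t_3\to t_3t_5^2/t_6\to t_3t_5/t_7$.
Three instances of (\ref{alg}) are
\begin{gather*}
\Gamma\Bigl(\frac{t_2}{t_3}A_3^{-1}\Bigr)
=\Gamma(t_1)-\Gamma\Bigl(\frac{t_2}{t_3}\Bigr)=0,\\
\Gamma\Bigl(\frac{t_3t_5}{t_7}\Bigr)=2\,\Gamma\Bigl(\frac{t_3t_5^2}{t_6}\Bigr)=2,
\qquad
\Gamma\Bigl(\frac{t_4}{t_7}\Bigr)=\Gamma\Bigl(\frac{t_3t_5^2}{t_6}\Bigr)=1.
\end{gather*}
The only arrow into $t_4/t_7$ comes from $t_3t_5/t_7$, and the rule of
\cite{KKN1} would forbid it. Grouped by depth, the minor is
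\begin{align*}
&t_1+\frac{t_2}{t_3}+\frac{t_3t_5^2}{t_6}+2\frac{t_3t_5}{t_7}
+\Bigl(\frac{t_3t_6}{t_7^2}+\frac{t_4}{t_7}\Bigr)
+\Bigl(\frac{t_4t_6}{t_5t_7^2}+\frac{t_3t_8}{t_9}+\frac{t_5}{t_{11}}\Bigr)\\
&+\Bigl(\frac{t_4t_8}{t_5t_9}+\frac{t_3}{t_{10}}+\frac{t_6}{t_7t_{11}}\Bigr)
+\Bigl(\frac{t_4}{t_5t_{10}}+\frac{t_7t_8}{t_9t_{11}}\Bigr)
+\Bigl(\frac{t_7}{t_{10}t_{11}}+\frac{t_8}{t_{12}}\Bigr)
+\frac{t_9}{t_{10}t_{12}}+\frac{t_{12}}{t_{13}}.
\end{align*}
\end{ex}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The recursion links $M$ to monomials that may be several steps away. We have
to show that single steps reach all of $\MM$.

Let $M(c),M(c')\in\MM$, and let $w\in\Sy_m$ satisfy $w\nu(c)=\nu(c')$. We
picture $w$ as $m$ strands, where strand $a$ has colour $\nu(c)_a$ and runs
from block $b_c(a)$ to block $b_{c'}(w(a))$. These two blocks carry the same
letter. The strand \emph{moves right} if $b_{c'}(w(a))>b_c(a)$, and
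\emph{moves left} if $b_{c'}(w(a))<b_c(a)$.

\begin{lem}\label{strand}
Suppose that some strand moves right and $M(c)A_s\notin\MM$ for all $s$, or
that some strand moves left and $M(c)A_s^{-1}\notin\MM$ for all $s$. Then
$w$ has a reduced expression for which $\tau_wL(c)=0$.
\end{lem}

\begin{proof}
In the first case let $a$ be the last strand moving right, and put
$s=b_c(a)$. Then $s^+\le b_{c'}(w(a))\le N$. Let $z$ be the largest index
with $b_c(z)<s^+$. For $a<a'\le z$ we have
\[
b_{c'}(w(a'))\le b_c(a')<s^+\le b_{c'}(w(a)),
\]
so $w(a')<w(a)$. Thus every inversion of $\sigma=\sigma_{z-1}\cdots\sigma_a$
is an inversion of $w$, and $w=w'\sigma$ with lengths adding. Since
$\sigma\nu(c)=\nu(c-\epsilon_s+\epsilon_{s^+})$, the element $\tau_\sigma$
maps $L(c)$ into $L(c-\epsilon_s+\epsilon_{s^+})$. This space is $0$ because
$M(c)A_s\notin\MM$. The second case is the mirror image, using the first
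strand that moves left.
\end{proof}

Call $M\in\MM$ a \emph{source} if no $MA_s$ lies in $\MM$, and a \emph{sink}
if no $MA_s^{-1}$ does.

\begin{prop}\label{conn}
If $\MM\ne\emptyset$, then $M^0$ is its only source, and it has exactly one
sink.
\end{prop}

\begin{proof}
Let $M(c)$ be a source and let $M(c')\in\MM$. Since $L$ is simple,
$L=RL(c)$. By (H1), for any choice of reduced expressions,
\begin{equation}\label{span}
0\ne L(c')=\sum_{w:\ w\nu(c)=\nu(c')}\tau_wL(c).
\end{equation}
By Lemma \ref{strand}, some $w$ in this sum moves no strand right. By
(\ref{move}), $M(c')$ is then $M(c)$ times a product of factors $A_s^{-1}$.
So a source has smaller depth than every other element of $\MM$. In the same
way, a sink has greater depth than every other element. Hence there is at
most one of each. By Corollary \ref{depth}, $M^0$ is a source, and an
element of maximal depth is a sink.
\end{proof}

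\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Consider first Theorem \ref{thm2}. We show by induction that the vertices of
$DG_\delta$ are the elements of $\MM$ of depth at most $\delta$, with labels
$C(M)$. For $\delta=0$ this is Corollary \ref{depth}.

A monomial examined in step (2) has depth $\delta+1$ and equals
$M=M^0\prod A_s^{-v_s}$ with all $v_s\ge0$. The last variable of $M/M^0$ is
$t_l$ with $l=\max\{s^+\mid v_s>0\}$, and its exponent is $-v_{l^-}<0$. If
$d^0_l\ne0$, then $M\notin\MM$ by Proposition \ref{rec}. Otherwise
(\ref{qrec}) applies. The monomials on its right have depth at most
$\delta$, so $\Gamma$ and $C$ agree on them. Hence $\Gamma(M)=C(M)$, and $M$
is added if and only if $M\in\MM$. By Proposition \ref{conn}, every element
of $\MM$ of depth $\delta+1$ is examined. This completes the induction. It
also shows that once a step adds nothing, $\MM$ has been exhausted. The same
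argument works for $C_q$.

For a BK datum we have $M^0=t_k$ by Proposition \ref{bk}. By Corollary
\ref{depth}, only $j\ge k$ is needed. Then $l>k$, so $d^0_l=0$ and $t_l$ is
the last variable of $M$. Theorem \ref{thm1} now follows from (\ref{minor})
and (\ref{dim}). For the operation count, each vertex gives fewer than $N$
monomials to examine. Each sum (\ref{alg}) has fewer than $N$ terms, and
their arguments are obtained successively by one multiplication each.
\end{proof}

\subsection{Properties of the decoration graph}

\begin{prop}
The arrows of the graph $DG$ in Theorem \ref{thm1} are all the pairs
$M\to MA_j^{-1}$ of elements of $\MM$. Every vertex lies on a path from
$t_k$ to $M_{\rm low}$. If $V(\Lm_i)$ is minuscule, $DG$ is the graph of
\cite[Theorem 5.1]{KKN1}.
\end{prop}

\begin{proof}
The first claim follows from the proof above, and the second from
Propositions \ref{conn} and \ref{bk}(3). The graph of \cite{KKN1} has vertex
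set $\MM$, with an arrow $M\to MA_j^{-1}$ when $d_j>0\ge d_{j^+}$. So it is
a subgraph of $DG$. Conversely, let $M,MA_j^{-1}\in\MM$. For a trail in a
minuscule module, $c_l>0$ implies $d_l=0$. Applying this to $M$ at $l=j^+$
and to $MA_j^{-1}$ at $l=j$ gives $d_{j^+}=0$ and $d_j=1$.
\end{proof}

\section{Adapted reduced words}

\subsection{The conjecture of Kanakubo, Koshevoy and Nakashima}

A word is \emph{adapted} if, whenever $a_{j,j'}<0$, its subword in the
letters $j,j'$ is alternating. For an adapted reduced word of $w_0$, put
$p_{j,j'}=1$ if this subword starts with $j$, and $p_{j,j'}=0$ otherwise.
Identify $t_s$ with $Y_{a,j}$ when $s$ is the $a$-th position of the letter
$j$. Then $A_s=\mathsf A_{a,j}$.

Call $M\to MA_s^{-1}$ an \emph{elementary step} if $d_s>0\ge d_{s^+}$. These
are the steps of the minuscule algorithm of \cite{KKN1}, which ends when
$M_{\rm low}$ is the only sink.

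\begin{thm}\label{thm3}
Take a BK datum of any type with $\ii$ adapted.
\begin{enumerate}
\item[(1)] $\MM$ is the set of monomials reached from $t_k$ by elementary
steps. Its only element admitting no elementary step is $M_{\rm low}$.
\item[(2)] $\MM$ is the set of elements of the form $t_k\prod A_s^{-v_s}$ in
the monomial realization of $B(\Lm_{i_k})$ generated by $t_k$.
\item[(3)] For $M\in\MM$, the highest term of $C_q(M)$ is $q^{Q(M)}$, where
\[
Q(t_k)=0,\qquad Q(MA_s^{-1})=Q(M)+r_{i_s}(d_s+d_{s^+}-1).
\]
In particular, $C(M)=1$ if and only if $Q(M)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{facets}
In the same setting, the exponent vectors of $\MM$ are all the integer
points of their convex hull. The inequality given by $M\in\MM$ defines a
facet of the real cone underlying (\ref{cone}) if and only if $C(M)=1$.
\end{cor}

\begin{ex}
In type ${\rm G}_2$, take $r_1=3$, $r_2=1$, $\ii=(1,2,1,2,1,2)$ and $i=1$.
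Along the elementary path
\[
t_1,\ \frac{t_2^3}{t_3},\ \frac{t_2^2}{t_4},\ \frac{t_2t_3}{t_4^2},\
\frac{t_3^2}{t_4^3},\ \frac{t_3}{t_5},\ \frac{t_4^3}{t_5^2},\
\frac{t_4^2}{t_5t_6},\ \frac{t_4}{t_6^2},\ \frac{t_5}{t_6^3}
\]
the values of $Q$ are $0,0,2,2,0,3,0,2,2,0$. The other three monomials
$t_2t_4/t_5$, $t_2/t_6$ and $t_3/(t_4t_6)$ have $Q=2$. So five of the
thirteen monomials give facets.
\end{ex}

\subsection{The degree of $C_q(M)$}

The algorithm of Theorem \ref{thm1} does not use the letters
$i_1,\dots,i_{k-1}$, since the terms with $s<k$ in (\ref{alg}) vanish. We
delete these letters and renumber, so that $k=1$. The remaining word is
reduced and adapted. For $n\ge1$ consider the datum
\[
(\ii,\ n\Lm_{i_1},\ ns_{i_N}\cdots s_{i_2}\Lm_{i_1}),
\]
and denote its set of monomials and its coefficients by $\MM_n$ and
$C^{(n)}_q$. As the word is reduced,
$\gamma^0_l=ns_{i_l}\cdots s_{i_2}\Lm_{i_1}$ for $l\ge1$, and
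$\gamma^0_0=\gamma^0_1=n\Lm_{i_1}$. So the top monomial is $t_1^n$, and it
lies in $\MM_n$. For $n=1$ the algorithm of Theorem \ref{thm2} coincides
with that of Theorem \ref{thm1}. Hence
\[
\MM_1=\MM,\qquad C^{(1)}_q=C_q.
\]

Interchanging neighbouring letters $j,j'$ with $a_{j,j'}=0$ only renames two
variables. Order the letters by their first appearance, and sort the word as
follows: all first occurrences in this order, then all second occurrences,
and so on. As the word is adapted, only such interchanges are needed. We may
therefore assume that the first occurrences come first and that
\begin{equation}\label{monotone}
s<l\iff s^+<l^+\qquad\text{whenever }s^+,l^+\le N.
\end{equation}

Write $p=c^0$. Then $p_l=0$ if $l^-=0$, because $s_j$ fixes $\Lm_{i_1}$ for
$j\ne i_1$. Let $M=t_1^n\prod A_s^{-v_s}$ with $v_s\in\ZZ$, and put $v_s=0$
if $s=0$ or $s^+=N+1$. With $u_l=p_l-v_{l^-}$ we have $c_l=u_l+v_l$ and
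\begin{equation}\label{gl}
g_l:=d^0_l-d_l=v_{l^-}+v_l+\sum_{s:\ s<l<s^+}a_{i_l,i_s}v_s.
\end{equation}
Define
\[
Q_n(M)=\sum_lr_{i_l}u_lg_l.
\]
This form and Proposition \ref{monic} below are modelled on the dimension
and the cohomology of Nakajima's graded quiver varieties \cite{Nj1}. We do
not use those varieties.

\begin{lem}\label{Q}
We have $Q_n(MA_s^{-1})=Q_n(M)+r_{i_s}(d_s+d_{s^+}-1)$. For $M\in\MM_1$ we
have $Q_n(M^n)=n^2Q_1(M)$.
\end{lem}

\begin{proof}
The second claim holds because $u_l$ and $g_l$ are both multiplied by $n$.
For the first, put $j=i_s$. Multiplying by $A_s^{-1}$ lowers $u_{s^+}$ by
$1$ and adds the exponent vector of $A_s$ to $(g_l)$. Since
$g_{s^+}=-d_{s^+}$, the change in $Q_n$ is
\[
r_j\Bigl(u_s+u_{s^+}+\sum_{s<l<s^+}a_{j,i_l}u_l\Bigr)+r_j(d_{s^+}-1).
\]
By (\ref{monotone}) and (\ref{gl}),
$v_s+v_{s^+}+\sum_{s<l<s^+}a_{j,i_l}v_l=g_{s^+}=-d_{s^+}$. Subtracting this
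from (\ref{diff}) shows that the first bracket equals $d_s$.
\end{proof}

\begin{prop}\label{monic}
For $M\in\MM_n$, the lowest and highest terms of $C^{(n)}_q(M)$ are
$q^{-Q_n(M)}$ and $q^{Q_n(M)}$.
\end{prop}

\begin{proof}
Let $M=M(c)$. We show that $T_cL(c)$ is generated over $\PP^{\Sy_c}$ by one
homogeneous vector, and compute its degree.

\emph{Step 1: only one double coset contributes.}
Put $p'_s=p_{s^+}$, with $p_{N+1}=0$. By (\ref{monotone}) and the vanishing
of $p_l$ for $l^-=0$, we have $\nu(p')=\nu(p)$ and $b_{p'}(a)=b_p(a)^-$. In
particular, $L(p')=L(p)\ne0$. For $s^+\le N$, the $s$-th weight of $p'$ is
$\gamma^0_{s^+}$. It is extremal and takes the value $-p_{s^+}\le0$ on
$h_{i_s}$. By Lemma \ref{wts}(3), $M(p')$ is a sink. On the other hand,
$M(p)$ is a source.

Every permutation can be written as $w_1ww_2$ with lengths adding, where
$w_1\in\Sy_c$, $w_2\in\Sy_p$ and $w$ is minimal in its double coset. As in
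(\ref{span}), it follows that $L(c)=\sum_wH_c\tau_wL(p)$. Here $w$ runs over
the minimal representatives with $w\nu(p)=\nu(c)$, and their reduced
expressions may be chosen freely. Applying Lemma \ref{strand} to $p$ and to
$p'$, we may omit every $w$ except those with
\[
b_p(a)^-\le b_c(w(a))\le b_p(a)\qquad\text{for all }a.
\]
For such $w$, each strand starting in block $l$ of $p$ stays in block $l$ or
moves to block $l^-$. By (\ref{move}) and the independence of the $A_s$,
exactly $v_{l^-}$ of them move and $u_l$ stay. These numbers determine the
double coset. Hence $L(c)=H_c\tau_wL(p)$ for a single $w$.

A \emph{bundle} is the set of strands with given initial and final blocks.
By minimality, two strands with the same initial block or the same final
block do not cross, and each bundle is consecutive at both ends. By
(\ref{monotone}), two moving strands do not cross. So the crossings are
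exactly those of a strand staying in block $l$ with a strand moving from
$s^+$ to $s$, for $s<l<s^+$. Such strands have different colours. Therefore
\begin{equation}\label{tw}
\tau_wf=(wf)\tau_w\quad(f\in\PP),\qquad
\deg\tau_w=-\sum_{s<l<s^+}r_{i_l}a_{i_l,i_s}u_lv_s
\end{equation}
on $e(\nu(p))$, where the sum is over pairs $(s,l)$.

\emph{Step 2: a generator of $L(c)$.}
Since $C_q^{(n)}(M(p))=1$, the space $T_pL(p)$ is spanned by a vector $y_0$
of degree $-\rho(p)$. By (H3), $L(p)=\PP y_0$, and $y_0$ is killed by the
$\tau_a$ with $\sigma_a\in\Sy_p$ and by the elements of positive degree in
$\PP^{\Sy_p}$. Put $y=\tau_wy_0$. By (\ref{tw}), $L(c)=H_cy$.

Let $\Sy\subset\Sy_c$ be the subgroup permuting the end points within each
bundle. We claim that $\tau_ay=0$ for $\sigma_a\in\Sy$. We have
$\sigma_aw=w\sigma_{a'}$ with $\sigma_{a'}\in\Sy_p$, and this permutation is
longer than $w$. Its only crossing strands of equal colour start at $a'$ and
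$a'+1$. In a braid move between its reduced expressions, the three strands
involved have not yet crossed one another, so they are in their initial
order. The outer two cross and do not start at adjacent points, so their
colours differ. By (H2), all its reduced expressions give the same element
on $e(\nu(p))$. Thus $\tau_ay=\tau_w\tau_{a'}y_0=0$.

\emph{Step 3: cyclicity.}
Write $T_c=T'T''$, where $T''$ corresponds to the longest element of $\Sy$.
By Step 2 and (H2), $T''fy=(\partial f)y$ for $f\in\PP$, where $\partial$ is
the longest divided difference of $\Sy$. Its image is $\PP^{\Sy}$. Hence
\[
T_cL(c)=T_c\PP y=T'\PP^{\Sy}y.
\]
Fix a positive exponent, and let $U_l$ and $V_l$ be the corresponding power
sums in the variables at the end points of two bundles: the one staying in
block $l$, and the one arriving there from $l^+$. Then
$U_l+V_l\in\PP^{\Sy_c}$. If $l^-=0$, then $U_l=0$. Otherwise
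$(U_l+V_{l^-})y=0$, by (\ref{tw}) and Step 2. By induction on $l$, both
$U_l$ and $V_l$ act on $\PP y$ as elements of $\PP^{\Sy_c}$. These power
sums generate $\PP^{\Sy}$, so $\PP^{\Sy}y=\PP^{\Sy_c}y$. As $\PP^{\Sy_c}$ is
central in $H_c$, we obtain
\[
T_cL(c)=\PP^{\Sy_c}\,T'y.
\]

\emph{Step 4: the degree.}
The last space is non-zero, so its lowest component is the line spanned by
$T'y$. By (\ref{dim}), the lowest term of $C^{(n)}_q(M)$ is $q^D$, where
$D=\rho(c)-\rho(p)+\deg T'+\deg\tau_w$. From $c_l=u_l+v_l$ and
$p_l=u_l+v_{l^-}$ we get
\[
\rho(c)-\rho(p)=\sum_lr_{i_l}u_l(v_l-v_{l^-}),\qquad
\deg T'=-2\sum_lr_{i_l}u_lv_l.
\]
Together with (\ref{tw}) and (\ref{gl}), this gives $D=-Q_n(M)$. The highest
term follows from the invariance under $q\mapsto q^{-1}$.
\end{proof}

\begin{prop}\label{elem}
If $M\to MA_s^{-1}$ is an elementary step, then $M\in\MM_n$ if and only if
$MA_s^{-1}\in\MM_n$.
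\end{prop}

\begin{proof}
Assume that one of the two lies in $\MM_n$. Put $j=i_s$,
$e=d_s+d_{s^+}-1$, $\eta=c_s+c_{s^+}$ and
\[
Z=E_{i_{s+1}}^{(c_{s+1})}\cdots E_{i_{s^+-1}}^{(c_{s^+-1})},\qquad
\kappa=-\sum_{s<l<s^+}a_{j,i_l}c_l\ge0.
\]
By (\ref{diff}), $\eta=\kappa+d_s-d_{s^+}$. We first derive a higher order
Serre relation (cf.\ \cite[Chapter 7]{Lu}). Let $X$ and $X'$ be left and
right multiplication by $E_j$. The operator equal to
$X-q_j^{\gamma(h_j)}X'$ on elements of weight $\gamma$ is a twisted
derivation. Its $(1-a_{j,j'})$-th power kills $E_{j'}$ for $j'\ne j$, by the
Serre relations. By the Leibniz rule, its $(\kappa+1)$-th power kills $Z$:
\[
\prod_{a=0}^{\kappa}(X-q_j^{-\kappa+2a}X')Z=0.
\]
The $q$-binomial theorem gives
\[
[\eta]_j!\sum_{a=0}^{\eta}(-q_j^e)^aE_j^{(\eta-a)}ZE_j^{(a)}
=\prod_{a=0}^{\eta-1}(X-q_j^{e-\eta+1+2a}X')Z.
\]
The exponents on the right run in steps of $2$ from $-\kappa+2d_{s^+}$ to
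$\kappa+2d_s-2$. Since $d_s>0\ge d_{s^+}$, they include
$-\kappa,-\kappa+2,\dots,\kappa$, so both sides vanish. Substituting
$a=c_{s^+}-z$, we conclude that
\[
\sum_{z\in\ZZ}(-1)^zq_j^{-ez}\,C^{(n)}_q(MA_s^{-z})=0.
\]
Lemma \ref{Q} gives $Q_n(MA_s^{-z})=Q_n(M)+r_j(ez-z(z-1))$. By Proposition
\ref{monic}, the $z$-th summand is either $0$ or of degree exactly
$Q_n(M)-r_jz(z-1)$. Only the summands $z=0$ and $z=1$ can reach degree
$Q_n(M)$. One of them does, so the other does too.
\end{proof}

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{facets}}

By Proposition \ref{rec}, every $M\in\MM_n\setminus\{t_1^n\}$ has a negative
exponent. Taking the first one and using Lemma \ref{wts}(2), we find
\begin{equation}\label{up}
\text{an index $s$ with $s^+\le N$ and $d_s\ge0>d_{s^+}$.}
\end{equation}
For such $s$, the step $MA_s\to M$ is elementary.

\begin{proof}[Proof of Theorem \ref{thm3}]
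(1) By Proposition \ref{elem}, $\MM$ is closed under elementary steps. By
(\ref{up}), Proposition \ref{elem} and induction on the depth, every element
is reached from $t_k$. Now suppose that $M\in\MM$ admits no elementary step,
and return to the original BK datum. By Proposition \ref{bk}(2), some $d_l$
is positive. If $l^+\le N$, then $d_{l^+}>0$ as well. Continuing to the last
position of this letter, we get $M=M_{\rm low}$ from Proposition
\ref{bk}(4). Conversely, $M_{\rm low}$ admits no elementary step, by
Proposition \ref{bk}(3).

(2) Let $M\in\MM\setminus\{t_k\}$. Its last variable $t_l$ has a negative
exponent, so $\varepsilon_j(M)>0$ for $j=i_l$. By Section \ref{mono},
$\tilde e_jM=M\mathsf A_{a,j}$ with $\zeta_{a,j}\ge0>\zeta_{a+1,j}$. The
variable $Y_{a+1,j}$ occurs in $M$, so it belongs to a position of the
shortened word. By Lemma \ref{wts}(2), this is not the first position of $j$
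in that word. Hence $\mathsf A_{a,j}$ is one of its $A_s$, and
$\tilde e_jM\to M$ is elementary. By Proposition \ref{elem},
$\tilde e_jM\in\MM$. By induction on the depth,
$M=\tilde f_j\tilde e_jM$ lies in the crystal.

Conversely, an element $t_k\prod A_s^{-v_s}$ of the crystal is obtained from
$t_k$ by operators $\tilde f_j$. By the independence of the
$\mathsf A_{a,j}$, each of them multiplies by some $A_s^{-1}$. By Section
\ref{mono}, each is an elementary step. So the element lies in $\MM$ by (1).

(3) This is Lemma \ref{Q} and Proposition \ref{monic} for $n=1$. The last
claim follows because $C_q(M)$ has non-negative coefficients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{facets}]
Embed $V_q(n\Lm_{i_1})$ in $V_q(\Lm_{i_1})^{\otimes n}$. Up to powers of $q$,
each $\xi_{n\gamma}$ maps to $\xi_\gamma^{\otimes n}$, and $E_j^{(a)}$ acts
on a tensor product of weight vectors as the sum of the
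$E_j^{(a_1)}\otimes\dots\otimes E_j^{(a_n)}$ with $a_1+\dots+a_n=a$. Hence
\begin{equation}\label{prod}
C^{(n)}_q(M)=\sum_{M_1\cdots M_n=M}q^{*}\,C_q(M_1)\cdots C_q(M_n),
\end{equation}
where each $q^*$ is a power of $q$. So $\MM_n$ consists of the products of
$n$ elements of $\MM$. Let $\Pi$ be the convex hull of the exponent vectors
of $\MM$.

An integer point of $\Pi$ is a rational convex combination of these vectors,
so it gives a monomial $M$ with $M^n\in\MM_n$ for some $n$. We show
$M\in\MM$ by induction on the depth of $M^n$. If $M\ne t_1$, choose $s$ as
in (\ref{up}). All the steps $M^nA_s^{a+1}\to M^nA_s^a$ with $0\le a<n$ are
elementary. By Proposition \ref{elem}, $(MA_s)^n\in\MM_n$. By induction
$MA_s\in\MM$, and Proposition \ref{elem} gives $M\in\MM$.

Next let $M\in\MM$. If $M$ is not a vertex of $\Pi$, then for some $n$ the
sum (\ref{prod}) for $M^n$ has at least two non-zero terms. By Proposition
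\ref{monic}, $n^2Q(M)=Q_n(M^n)\ne0$, so $C(M)>1$. If $M$ is a vertex, then
$C^{(2)}_q(M^2)=q^*C_q(M)^2$. Comparing the differences between the highest
and lowest degrees gives $8Q(M)=4Q(M)$, so $C(M)=1$.

Finally, consider the exponent vectors of all the minors ($i\in I$) for the
original word. By Proposition \ref{bk}(2), the map
$d\mapsto\sum d_l\beta_l$ sends those of the $i$-th minor to $\alpha_i$. So
if one of them is a non-negative combination of the others, it is a convex
combination of other vectors of the same minor (cf.\ \cite{KS}). By Farkas'
lemma, the irredundant inequalities are exactly those given by vertices.
They define the facets, since the vector $z_l={\rm ht}\,\beta_l$ satisfies
all the inequalities strictly.
\end{proof}

\end{document}
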